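# Chaos in Newtonian iterations in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Newton method for $n$ polynomial equations of degrees $d_1,\dots,d_n\geqslant2$ in $n$ complex unknowns. Its topological entropy is at most $\ln D$, where $D=d_1\cdots d_n$, and we characterize the systems that attain this bound. They include every system with $D$ distinct isolated roots. We count the multicycles asymptotically for all these systems, and exactly for almost every system. Unlike in one variable, a system with a single root can have positive entropy. As an application, the Weierstrass root finder has entropy $\ln d!$ for every polynomial of degree $d$ with at least two distinct roots.

## 1. Introduction

Consider a system of polynomial equations $P(z)=0$, where $z\in\mathbb C^n$ and $P=(P_1,\dots,P_n)$. Let $J$ be its Jacobian matrix, with $\det J\not\equiv0$. The Newton method iterates the rational map

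$$\eta(z)=z-v(z),\qquad v(z)=J(z)^{-1}P(z).\tag{1}$$

Near a simple root the iteration converges quickly. Elsewhere it may enter a multicycle, that is, a periodic orbit, or behave chaotically. How many multicycles are there, and how large is the entropy? Do the roots determine the answers?

For $n=1$, Skowronek and Góra [1] showed that the entropy is the logarithm of the number of distinct roots. They counted the multicycles by proving that no cancellation occurs in the iterates of $\eta$. Their value of the entropy also follows from the general theory of rational functions [2].

For $n=2$, the closest work is that of Hubbard and Papadopol [3]. For the pairs of equations they treat, which include conics and intersections of two graphs, $\eta$ has algebraic degree $d_1+d_2-1$ and a generic point has $d_1d_2$ preimages. Guedj [4, §3.3.3] deduced from their work on two graphs that the entropy is $\ln d_1d_2$. We know of no corresponding result for $n\geqslant3$, and of no formula for the entropy that covers multiple roots in several variables.

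Counting preimages is not enough when $n>1$. The map has points of indeterminacy, and subvarieties of intermediate dimension might grow faster under iteration than the number of preimages. We exclude this by computing the degrees of $\eta$ in every dimension. We also find the local quantity that replaces the rule "each distinct root counts once". The step from degrees to entropy uses published theorems, which we state in Section 2.

Section 2 contains the main results. Section 3 treats two examples with multiple roots, and Section 4 the Weierstrass method. Section 5 extends the entropy formula to a class of sparse systems, and Section 6 concludes. The theorem on degrees is proved in the Appendix.

## 2. Polynomial systems and multicycles

Throughout, $\deg P_i=d_i\geqslant2$. (A linear equation is satisfied after one step and can be eliminated.) "Generic" means outside a proper algebraic subset. Where $\det J(z)\neq0$, the relation $y=\eta(z)$ is equivalent to

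$$G_i(z,y):=P_i(z)+\nabla P_i(z)\cdot(y-z)=0,\qquad i=1,\dots,n.\tag{2}$$

Let $P_i^+$ be the homogeneous part of $P_i$ of degree $d_i$. We call $P$ *regular* if it has no zeros at infinity, that is, if $P^+(u)=0$ only for $u=0$. A regular $P$ is a finite map, and the multiplicities $\mu_r$ of its roots $r$ add up to $D=d_1\cdots d_n$.

We use Bézout's theorem in its refined form [5, §12.3]: the degrees of the irreducible components of the projective solution set add up to at most the product of the degrees of the equations. In particular, a system with $D$ distinct isolated roots is regular, and its roots are simple.

Two notions describe the effect of multiple roots of a regular system.

- The *weight* $m_r$ of a root $r$ is the number of solutions of $v(z)=\varepsilon$ near $r$, for a small generic vector $\varepsilon$. We put $M=\sum_r m_r$.
- An irreducible algebraic set $Z\subsetneq\mathbb C^n$ is *radial* if $\operatorname{rank}J=\dim Z$ at its generic point and $P(Z)$ is invariant under multiplication by scalars.

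For $n=1$ we have $v(z)\sim(z-r)/\mu_r$. Every weight is then $1$, so $M$ is the number of distinct roots, and the radial sets are the multiple roots.

For a rational self-map $f$ of $\mathbb P^n$, let $\delta_p(f)$ be the number of points of a generic $p$-dimensional subspace that $f$ sends into a generic subspace of codimension $p$. Thus $\delta_1$ is the algebraic degree and $\delta_n$ is the number of preimages of a generic point. The map is *dominant* if $\delta_n>0$. With $e_j$ the elementary symmetric polynomials, put

$$\Delta_p=\sum_{j=0}^p e_j(d_1-1,\dots,d_n-1).\tag{3}$$

Then $1=\Delta_0<\Delta_1<\dots<\Delta_n=D$ and $\Delta_{n-1}=D-\prod_i(d_i-1)$.

**Theorem 1.**

*(a) Every system satisfies $\delta_p(\eta)\leqslant\Delta_p$ for all $p$. If $P$ is not regular, then $\delta_n(\eta)<D$.*

*(b) Let $P$ be regular. Then $1\leqslant m_r\leqslant\mu_r$ and $\delta_n(\eta)=M$, and all solutions of (2) satisfy $|z|\leqslant C(1+|y|)$ for some constant $C$. Moreover, $M=D$ if and only if $P$ has no radial set. Every radial set contains a multiple root.*

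*(c) If $P$ is regular and $M=D$, then $\delta_p(\eta)=\Delta_p$ for all $p$.*

*(d) If all $d_i\geqslant3$ and $P$ is generic, then $\delta_p(\eta^k)=\Delta_p^k$ for all $p$ and $k$.*

The proof is in the Appendix. Part (d) is the analogue in $n$ variables of the no-cancellation theorem of [1]. For three generic cubic equations, for example, the degrees of $\eta^k$ are $7^k$, $19^k$ and $27^k$.

The topological entropy $S$ of a dominant map $f$ is defined by separated orbits, in the Fubini–Study metric, among the orbits that avoid the points of indeterminacy. The dynamical degrees are $\lambda_p=\lim_k\delta_p(f^k)^{1/k}$. We use two known facts.

**(F1)** [6, 7] One has $\lambda_p\leqslant\delta_p(f)$, $\lambda_n=\delta_n(f)$ and $S\leqslant\ln\max_p\lambda_p$.

**(F2)** [8, 9] Suppose $\lambda_n>\lambda_{n-1}$. Then $S=\ln\lambda_n$, and there is a unique measure $\nu$ of maximal entropy. It is mixing and gives no mass to proper algebraic subsets. The isolated fixed points of $f^k$, each with mass $\lambda_n^{-k}$, converge to $\nu$ as $k\to\infty$. The same is true of the repelling fixed points of $f^k$.

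A *$k$-cycle* will mean an orbit in $\mathbb C^n$ of minimal period $k$ along which $\eta$ is holomorphic, with removable singularities filled in. By continuity, its consecutive points satisfy (2). Let $N_k$ be the number of $k$-cycles whose points are isolated fixed points of $\eta^k$.

**Theorem 2.**

*(a) Let $P$ be regular, with $M>D-\prod_i(d_i-1)$. Then*

$$S=\ln M,\qquad N_k=(1+o(1))\,\frac{M^k}{k}.\tag{4}$$

*All but $o(N_k)$ of these cycles are repelling. They are equidistributed, as $k\to\infty$, with respect to the unique measure of maximal entropy.*

*(b) Every system with dominant $\eta$ satisfies $S\leqslant\ln D$. Equality holds if and only if $P$ is regular and has no radial set.*

*In particular, (4) holds with $M=D$ for every system with $D$ distinct isolated roots.*

For $n=1$, the hypothesis of (a) says that there are at least two distinct roots, and (4) gives the entropy formula of [1].

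*Proof.* (a) By Theorem 1 and (F1), $\lambda_{n-1}\leqslant\Delta_{n-1}<M=\lambda_n$. So (F2) applies. It gives $S=\ln M$ and $kN_k\leqslant(1+o(1))M^k$. The hyperplane at infinity has $\nu$-measure zero, so $\eta^k$ has $(1+o(1))M^k$ repelling fixed points in $\mathbb C^n$.

We check that each such point $a$ lies on a cycle in our sense. The inequality in Theorem 1(b) shows that $\eta,\dots,\eta^k$ are bounded near $a$, and hence holomorphic there. It also shows that (2) has finitely many solutions $z$ for each $y$. Consequently, $a$ is isolated in its fibre under $\eta^j$ for $j\leqslant k$, and $\eta^j$ is a finite branched covering near $a$.

This covering is injective on a dense open set, because $\eta^k=\eta^{k-j}\circ\eta^j$ is injective near $a$. It is therefore biholomorphic near $a$. Hence $\eta=\eta^{j+1}\circ(\eta^j)^{-1}$ is holomorphic at $\eta^j(a)$ for every $j<k$.

The points whose minimal period is a proper divisor of $k$ number at most $\sum_{j\leqslant k/2}O(M^j)=o(M^k)$. Discarding them proves (a).

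(b) The bound follows from (F1) and Theorem 1(a). Since $\Delta_p<D$ for $p<n$, equality forces $\delta_n=D$. By Theorem 1, this holds exactly when $P$ is regular and has no radial set. In that case (a) applies with $M=D$. ∎

For typical systems the count of multicycles is exact. Write $\operatorname{mob}$ for the Möbius function.

**Theorem 3.** *Fix $d_1,\dots,d_n\geqslant2$. For each $k$, a generic system has finitely many $k$-cycles, and their number is*

$$N_k=\frac1k\sum_{j\mid k}\operatorname{mob}(k/j)\,D^j.\tag{5}$$

*Thus almost every system satisfies (5) for all $k$ at once.*

*Proof.* The points on cycles of period dividing $k$ give solutions of

$$G_i\big(z^{(j)},z^{(j+1)}\big)=0,\qquad 1\leqslant i\leqslant n,\quad j\in\mathbb Z/k\mathbb Z.\tag{6}$$

The product of the degrees of these $nk$ equations is $D^k$. Call a solution *good* if all $\det J(z^{(j)})\ne0$ and $1$ is not an eigenvalue of the derivative of $\eta^k$ at $z^{(0)}$. A good solution is a periodic orbit and a simple solution of (6).

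First take $P_i=z_i^{d_i}-1$. Each coordinate then evolves under a map $g(x)=((d-1)x^d+1)/(dx^{d-1})$ of degree $d=d_i$. Its critical points are the roots, which are fixed, and possibly $0$, which is sent to the repelling fixed point $\infty$. A parabolic cycle attracts an infinite critical orbit [10, §10], so $g$ has none. Hence $g^k$ has $d^k$ simple finite fixed points, and their orbits avoid $0$. This gives $D^k$ good solutions of (6).

Good solutions persist under small changes of $P$. The systems with at least $D^k$ good solutions thus form a constructible set with nonempty interior, and such a set contains all generic systems. By Bézout's theorem, (6) then has no other solutions. Applying this to all divisors of $k$, we obtain (5) by Möbius inversion. ∎

## 3. The equations $x^2-y=x^3+y^3-xy=0$

In one variable, a polynomial with only one root has an affine Newton map and no chaos. Consider now

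$$P(x,y)=(x^2-y,\ x^3+y^3-xy).\tag{7}$$

This system is regular, with $D=6$. Substituting $y=x^2$ into the second equation gives $x^6=0$, so the origin is its only root.

The matrix $J$ has an entry equal to $-1$, so no point is radial. The determinant $\det J=x^2+6xy^2-y$ is irreducible, by Eisenstein's criterion at $y$. The only candidate for a radial set is therefore the curve $\det J=0$.

If this curve were radial, its image would be a line through the origin. A nonzero linear combination of $P_1$ and $P_2$ would then be a constant multiple of $\det J$. This is impossible, since neither $P_i$ contains the monomial $xy^2$.

By Theorem 2, the Newton method for (7) has entropy $\ln6$ and about $6^k/k$ cycles of period $k$. In several variables, then, the number of distinct roots does not determine the entropy.

The inequality in Theorem 2(a) cannot simply be omitted. For the regular system $(x^2,\ y^2-x)$ we find

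$$v=\Big(\frac x2,\ \frac y2-\frac{x}{4y}\Big),\qquad \eta=\Big(\frac x2,\ \frac y2+\frac x{4y}\Big).$$

Here $M=2$ and $\Delta_1=3$. A cycle would have $x=0$ and $y\ne0$, but at such points $\eta$ halves $y$. There are no multicycles at all.

## 4. The equation $\prod_i(T-z_i)=q(T)$

Let $q(T)$ be a monic polynomial of degree $d\geqslant2$. The Weierstrass (Durand–Kerner) method seeks all its roots at once by iterating

$$W(z)_i=z_i-\frac{q(z_i)}{\prod_{j\ne i}(z_i-z_j)},\qquad i=1,\dots,d.$$

Kerner [11] observed that this is the Newton method for the coefficients of $\prod_i(T-z_i)-q(T)$. Reinke, Schleicher and Stoll [12] showed that it can have attracting cycles. They also proved that all periods occur when the roots are distinct, and that there are finitely many points of period at most $8$ for a cubic with at least two distinct roots. We obtain the growth rate in every degree.

After translating $T$, we may assume that the roots of $q$ sum to zero. The one linear equation then sends every point into the hyperplane $H=\{\sum z_i=0\}$ in a single step. We regard $W$ as a map of $H$.

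**Theorem 4.** *If $q$ has at least two distinct roots, then $W$ has entropy $\ln d!$ and $(1+o(1))(d!)^k/k$ isolated $k$-cycles. The remaining conclusions of Theorem 2(a) hold as well.*

*Proof.* On $H$, the map $W$ is the Newton map of the coefficients of $P(z)=\prod_i(T-z_i)-q(T)$. These have degrees $2,\dots,d$. The system is regular, because $\prod_i(T-z_i)=T^d$ only for $z=0$. By Theorem 2, it suffices to exclude radial sets.

A vector $\xi$ lies in the kernel of the Jacobian exactly when $\sum_i\xi_i/(T-z_i)\equiv0$. This means that the $\xi_i$ sum to zero over each group of equal coordinates of $z$. If $z$ has $\ell$ distinct coordinates, the rank on $H$ is therefore $\ell-1$.

Suppose that $Z$ is radial and that its generic point has $\ell<d$ distinct coordinates. Then $\dim Z=\ell-1$. So $Z$ is the whole linear subspace of $H$ with that pattern of equal coordinates.

If $\ell=1$, then $P(Z)$ is the single point $T^d-q$. It must be zero, contrary to the hypothesis.

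If $\ell\geqslant2$, no coordinate is constant on $Z$. We can thus choose $z\in Z$ such that $f=\prod_i(T-z_i)$ is coprime to $q$. Since $P(Z)$ is invariant under scaling, $q+t(f-q)$ has a multiple root for every $t\in\mathbb C$. By coprimality, every $t$ is then a critical value of the nonconstant rational function $q/(q-f)$. This is impossible. ∎

The entropy of the Weierstrass method is thus unchanged when roots merge, unless all of them merge.

## 5. Sparse equations

Sparse systems usually have zeros at infinity, and their roots are counted by a mixed volume instead of $D$.

Let $A_i\subset\mathbb N^n$ be finite sets of exponents, each closed under decreasing any coordinate. Let $Q_i$ be their convex hulls, and let $\sigma$ be the standard simplex. Put $V=\operatorname{MV}(Q_1,\dots,Q_n)$, with the normalization $\operatorname{MV}(\sigma,\dots,\sigma)=1$.

Bernstein's theorem [13] says that the mixed volume bounds the number of isolated solutions with nonzero coordinates, and equals it for generic coefficients. Here the constant terms are generic too, so no solution lies on a coordinate hyperplane. A generic system with supports $A_i$ therefore has exactly $V$ roots.

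**Theorem 5.** *Suppose that $A_i$ contains all exponents of total degree at most $\rho_i$, where the $\rho_i$ are positive integers with $\sum_i1/\rho_i<1$. Then a generic system with these supports has $S=\ln V$, and all conclusions of (F2) hold with $\lambda_n=V$.*

*Proof.* The space of polynomials supported in $A_i$ is invariant under translations. Write $P_i(y+u)=\sum_{a\in A_i}c_{ia}u^a$. The coefficients $c_{ia}$ are generic when $(P,y)$ is, and

$$G_i(y+u,y)=\sum_{a\in A_i}(1-|a|)\,c_{ia}u^a.$$

Only the linear terms disappear. Since $\rho_i\geqslant2$, the convex hull of the support is unchanged, so there are $V$ solutions $u$. Varying the linear coefficients leaves these solutions fixed and adds an arbitrary constant matrix to $J$. Generically, then, $\det J\ne0$ at all of them, and $\delta_n=V$.

To estimate $\delta_{n-1}$, restrict $z$ to a generic hyperplane and $y$ to a generic line with parameter $t$. In the variables $(z,t)$, the equations (2) have Newton polytopes inside $Q_i\times[0,1]$, and the hyperplane has polytope $\sigma\times\{0\}$. By genericity, the solutions to be counted have nonzero coordinates. Bernstein's bound, multilinearity and the inclusions $\rho_i\sigma\subset Q_i$ give

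$$\delta_{n-1}\leqslant\sum_i\operatorname{MV}(Q_1,\dots,Q_{i-1},\sigma,Q_{i+1},\dots,Q_n)\leqslant V\sum_i\frac1{\rho_i}<V.$$

Now apply (F1) and (F2). ∎

## 6. Conclusions

In any number of variables, the Newton method has entropy equal to the logarithm of the number of roots whenever that number attains the Bézout bound. For almost every system, the multicycles obey the counting formula of [1] with $D$ in place of the number of distinct roots. Multiple roots enter through their weights, and they lower the entropy of a regular system only when a radial set is present.

Several cases remain open. We have not determined the entropy of regular systems with $M\leqslant\Delta_{n-1}$. For systems with zeros at infinity, outside the class of Theorem 5, we have only an upper bound. The restriction $d_i\geqslant3$ is needed in our proof of Theorem 1(d), although Theorems 2 and 3 include quadratic equations. Finally, our results concern complex dynamics and do not give invariant densities on $\mathbb R^n$.

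## Appendix

We prove Theorem 1. Part I counts preimages, Part II treats the intermediate degrees, and Part III treats the iterates.

### Part I: the number of preimages

We follow [3] in applying Bézout's theorem to the equations (2). As a polynomial in $z$, $G_i$ has leading part $(1-d_i)P_i^+$. If $P$ is not regular, these equations have a common zero at infinity, and hence fewer than $D$ isolated solutions in $\mathbb C^n$. This proves the second claim of (a).

For the rest of Part I, let $P$ be regular. Put

$$X=\{(z,\xi)\in\mathbb C^n\times\mathbb C^n:\ P(z)=J(z)\xi\}.$$

With $y=z-\xi$, this is the solution set of (2). Let $\Gamma\subset X$ be the closure of the graph of $v$. It is irreducible, has dimension $n$, and coincides with $X$ where $\det J\neq0$.

#### The equality $\delta_n=M$

Let $s\in\mathbb C\setminus\{1/d_1,\dots,1/d_n\}$, and put $c=\xi-sz$. On $X$, Euler's identity gives

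$$(1-sd_i)P_i^+(z)+O(|z|^{d_i-1})=\nabla P_i(z)\cdot c,\qquad |z|\geqslant1.$$

By regularity, there is $\kappa>0$ such that each $z$ satisfies $|P_i^+(z)|\geqslant\kappa|z|^{d_i}$ for some $i$. Hence

$$|z|\leqslant C\,(1+|\xi-sz|)\quad\text{on }X,\tag{8}$$

with $C$ locally uniform in $s$. The case $s=1$ is the inequality in (b).

By (8), the map $\varphi_s(z,\xi)=\xi-sz$ is proper on $X$, and so finite. Its degree on $\Gamma$ is locally constant in $s$. To see this, fix $s$ and choose a generic $c$. All preimages of $c$ in $\Gamma$ are smooth points at which $\varphi_s$ is locally biholomorphic. They persist when $s$ varies slightly, and (8) prevents new ones from appearing.

The admissible values of $s$ form a connected set containing $0$ and $1$. For $s=1$ the degree is $\delta_n(\eta)$, since $v(z)-z=-\eta(z)$. For $s=0$, the fibre of $X$ over $\xi=0$ consists of the roots. By properness, all solutions of $v(z)=\varepsilon$ lie near the roots when $\varepsilon$ is small, so the degree is $M$. Thus $\delta_n(\eta)=M$.

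#### The bounds on $m_r$

The map $P-J\varepsilon$ is a small perturbation of $P$. It has $\mu_r$ zeros near $r$, counted with multiplicity, so $m_r\leqslant\mu_r$.

For the lower bound, choose a line $\mathbb Cw$ that is not contained in the set of critical values of $P$. Since $P$ is finite, there is a convergent Puiseux series $z(\tau)$ with $z(0)=r$ and $P(z(\tau))=\tau w$. Differentiating gives $v(z(\tau))=\tau z'(\tau)$, which tends to $0$ with $\tau$. Hence $(r,0)\in\Gamma$. The finite map $\varphi_0:\Gamma\to\mathbb C^n$ is open, so $m_r\geqslant1$.

#### Radial sets

The set $X$ is defined by $n$ equations and is finite over the space of $\xi$. Each of its components therefore has dimension $n$ and maps onto that space. For generic $\xi$, the equations $P-J\xi=0$ have $D$ solutions with multiplicity. Those on $\Gamma$ are simple, and there are $M$ of them. Consequently,

$$M=D\iff X=\Gamma.\tag{9}$$

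We shall use the following property of a finite polynomial map. At a generic point of any irreducible $Z$, its differential maps the tangent space of $Z$ isomorphically onto that of the image of $Z$. In particular, for $P$,

$$\operatorname{rank}J\geqslant\dim Z\quad\text{at a generic point of }Z.\tag{10}$$

Let $X'\neq\Gamma$ be a component of $X$, and let $Z\subset\{\det J=0\}$ be the closure of its projection to the space of $z$. The nonempty fibres of $X$ over that space have dimension $n-\operatorname{rank}J$. Thus $n\leqslant\dim Z+n-\operatorname{rank}J$ at a generic point of $Z$, and equality holds in (10).

The image of $J(z)$ is then the tangent space of $P(Z)$ at $P(z)$, and it contains the vector $P(z)$. The Euler vector field is therefore tangent to $P(Z)$. So $P(Z)$ is invariant under scaling, and $Z$ is radial.

Conversely, let $Z$ be radial. Then $P(z)$ lies in the image of $J(z)$ for generic $z\in Z$. The part of $X$ over $Z$ has dimension $n$, so $X\ne\Gamma$.

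Finally, a radial set lies in $\{\det J=0\}$ and its image contains $0$. It therefore contains a multiple root. This proves (b).

### Part II: the intermediate degrees

Fix $1\leqslant p\leqslant n$. Parametrize the two generic subspaces in the definition of $\delta_p$ by

$$z=z^0+U_1a,\quad a\in\mathbb C^p,\qquad y=y^0+U_2b,\quad b\in\mathbb C^{n-p},$$

where $U_1$ and $U_2$ are injective matrices. Let $Y\subset\mathbb P^p\times\mathbb P^n$ be the closure of the set of points $([1:a],[1:a:b])$. The hyperplane classes $h_1,h_2$ of the two factors satisfy, on $Y$,

$$h_1^jh_2^{n-j}=1\quad(j\leqslant p),\qquad h_1^jh_2^{n-j}=0\quad(j>p).$$

#### The upper bound

Let $\hat P_i$ be the homogenization of $P_i$, and let $\hat\nabla$ be the gradient in all $n+1$ variables. Euler's identity gives

$$G_i(z,y)=\hat\nabla\hat P_i(1,z)\cdot\Big(\frac1{d_i},\ y-\Big(1-\frac1{d_i}\Big)z\Big).\tag{11}$$

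The first factor has degree at most $d_i-1$ in $a$, and the second has degree at most one in $(a,b)$. So $G_i$ extends to a section of a globally generated line bundle on $Y$, of class $(d_i-1)h_1+h_2$. By [5, §12.2], these sections have at most

$$\prod_{i=1}^n\big((d_i-1)h_1+h_2\big)=\Delta_p$$

isolated common zeros.

By Kleiman's transversality theorem [14], the product of two generic subspaces meets the closed graph of $\eta$ transversally, and only where $\det J\ne0$. The $\delta_p$ intersection points are thus simple isolated zeros of (2). Regularity was not used here, so (a) follows.

#### Equality

Now let $P$ be regular with $M=D$. We show that the sections have no common zero on the boundary of $Y$.

A boundary point has the form $([\alpha_0:\alpha],[0:\beta:\gamma])$, where $(0,\beta)$ is a multiple of $(\alpha_0,\alpha)$. Put $\zeta=(\alpha_0,\alpha_0z^0+U_1\alpha)$, $u=U_1\beta$ and $w=U_2\gamma$, so that $(u,w)\neq0$. At this point the equations (11) read

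$$\hat\nabla\hat P_i(\zeta)\cdot\big(0,\ w-(1-1/d_i)u\big)=0.\tag{12}$$

If $u\ne0$, then $[\zeta]=[0:u]$, and (12) becomes

$$(1-d_i)P_i^+(u)+\nabla P_i^+(u)\cdot w=0,\qquad i=1,\dots,n.\tag{13}$$

As in (8), these equations imply $|u|\leqslant C|w|$. So $w\ne0$, and each $w$ admits finitely many $u$. The corresponding pairs $([u],[w])\in\mathbb P^{n-1}\times\mathbb P^{n-1}$ form a set of dimension at most $n-1$.

If $u=0$, then $w\neq0$, and (12) becomes

$$\sum_{l=1}^n w_l\,\partial_l\hat P_i(\zeta)=0,\qquad i=1,\dots,n.\tag{14}$$

For a finite point $\zeta=(1,z)$, this says that $J(z)w=0$. By (10), the locus where $\dim\ker J=c$ has dimension at most $n-c$. The pairs $([\zeta],[w])$ with $\zeta$ finite therefore form a set of dimension at most $n-1$. The same argument for the finite map $P^+$ covers the points $\zeta$ at infinity.

In both cases, membership in our two generic subspaces imposes conditions of total codimension $(n-p)+p=n$. By [14], both sets of pairs are avoided.

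The common zeros thus form a compact algebraic subset of $\mathbb C^n$, which is finite. Counted with multiplicity, there are exactly $\Delta_p$ of them. By (9), they all lie on the closed graph of $\eta$, and we have seen that such zeros are simple. Hence $\delta_p=\Delta_p$, which proves (c).

### Part III: the iterates

Let all $d_i\geqslant3$. Let $\bar\Gamma\subset\mathbb P^n\times\mathbb P^n$ be the closed graph of $\eta$, and let $\pi$ be its projection to the second factor.

#### For generic $P$, the map $\pi$ is finite

We first need a dimension estimate, obtained by the method of Tseng [15]. Consider the $n$-tuples $(g_1,\dots,g_n)$ of forms on $\mathbb P^n$ of fixed degrees at least $2$. We claim that those with infinitely many common zeros have codimension greater than $n$.

An irreducible variety that spans a subspace of dimension $b\geqslant1$ imposes at least $2b+1$ conditions on forms of any degree at least $2$. Indeed, take an irreducible curve in it with the same span. At a smooth point of the curve, linear forms have $b+1$ distinct orders of vanishing, and their products have at least $2b+1$.

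Now fix a subspace $\Lambda$ of dimension $b\geqslant1$, and suppose that the common zeros contain an irreducible curve spanning $\Lambda$. Let $\Lambda_j$ be the union of those components of $\Lambda\cap\{g_1=\dots=g_j=0\}$ that span $\Lambda$. These sets decrease, with $\dim\Lambda_0=b$ and $\dim\Lambda_n\geqslant1$.

The dimension drops at most $b-1$ times. For at least $n-b+1$ indices $j$, the form $g_j$ therefore vanishes on a component of $\Lambda_{j-1}$. Given the preceding forms, each such index imposes at least $2b+1$ conditions. Letting $\Lambda$ vary, we obtain codimension at least

$$(n-b+1)(2b+1)-(b+1)(n-b)=b(n-b)+2b+1>n.$$

This proves the claim.

For fixed $w\ne0$, the left sides of (14) depend linearly on $P$ and range over all tuples of forms of degrees $d_i-1\geqslant2$. The direction $[w]$ has only $n-1$ parameters. By the claim, a generic $P$ is such that (14) has finitely many solutions $[\zeta]$ for every $w\ne0$. A generic $P$ is also regular, with simple roots.

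For such $P$, the fibres of $\pi$ over $\mathbb C^n$ are finite by (8). A point $([\zeta],[0:w])$ of $\bar\Gamma$ is a limit of points $(z_m,y_m)$ of the graph. By (8), after passing to a subsequence and rescaling $w$, we may assume that $y_m/|y_m|\to w$ and $z_m/|y_m|\to u$.

Divide (11) by $|(1,z_m)|^{d_i-1}|y_m|$ and pass to the limit to obtain (12). Either $[\zeta]=[0:u]$ with $u\neq0$ solving (13), or $\zeta$ solves (14). Both cases leave finitely many possibilities, so $\pi$ is finite.

#### The degrees multiply

Finiteness is a known criterion for multiplicativity of degrees; compare Roeder [16]. We give the argument needed here.

Choose a dense Zariski open set $\Omega\subset\mathbb C^n$ over which $\pi$ is an unramified covering and all preimages satisfy $\det J\ne0$. Fix $k$. Choose a hypersurface $E\subset\mathbb P^n$ such that every point outside $E$ lies in $\Omega$, together with all its preimages of order less than $k$.

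Let $L$ be a generic subspace of codimension $p$. For $0\leqslant j\leqslant k$, let $L_j$ be the closure of the $j$-th preimage of $L\setminus E$. Then $L_j$ has pure dimension $n-p$ and degree $\delta_p(\eta^j)$. For $j<k$, each of its components meets $\Omega$.

Every component of $\bar\Gamma\cap(\mathbb P^n\times L_j)$ has dimension at least $n-p$. Since $\pi$ is finite, each has dimension exactly $n-p$ and maps onto a component of $L_j$. For $j<k$, its generic point therefore lies over $\Omega$.

It follows that the intersection is generically transversal, and that the first projection maps it birationally onto $L_{j+1}$. Intersecting with $n-p$ generic hyperplanes in the first factor gives

$$\deg L_{j+1}=\delta_p(\eta)\,\deg L_j.$$

Together with (c), this yields $\delta_p(\eta^k)=\Delta_p^k$ and proves (d). ∎
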